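\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\M}[2]{\mathcal{M}_{#1,#2}}
\newcommand{\Mct}[2]{\mathcal{M}^{\mathrm{ct}}_{#1,#2}}
\newcommand{\Mrt}[2]{\mathcal{M}^{\mathrm{rt}}_{#1,#2}}
\newcommand{\Mla}[3]{\mathcal{M}^{\lambda_{#1}}_{#2,#3}}
\newcommand{\Mch}[3]{\mathcal{M}^{\ch_{#1}}_{#2,#3}}
\newcommand{\Mbar}[2]{\overline{\mathcal{M}}_{#1,#2}}
\newcommand{\MG}[1]{\overline{\mathcal{M}}_{#1}}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{startheorem}{Theorem $\star$}
\newtheorem*{lftheorem}{Theorem}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

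\title{Tautological pairings and a fixed elliptic tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalieri and Yang introduced two families of open substacks of the
moduli space of stable curves, determined the top degree of their
tautological rings, and found that Poincar\'e duality can fail. We give
a short proof of their results. The failure of duality is read off from
one intersection number, computed after attaching a fixed elliptic
tail. The argument needs neither their exactness hypothesis nor a large
number of markings.
\end{abstract}

\maketitle

Conjectures of Faber type ask whether the tautological ring
$R^\ast(\mathcal M)$ of a moduli space of curves has, for a suitable
integer $D$, the following two properties.
\begin{description}
\item[Socle] $R^D(\mathcal M)\cong\Qq$, and $R^k(\mathcal M)=0$ for
$k>D$.
\item[Poincar\'e duality] Every multiplication map
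$R^k(\mathcal M)\times R^{D-k}(\mathcal M)\to R^D(\mathcal M)$ is a
perfect pairing.
\end{description}
The question was raised for $\mathcal M_g$ in \cite{Fa}, and for its
standard partial compactifications in \cite{FP00}. Cavalieri and Yang
\cite{CY} studied it for the spaces (Definition~\ref{def:spaces})
\begin{gather*}
\Mct{g}{n}=\Mla{g}{g}{n}\subseteq\cdots\subseteq\Mla{1}{g}{n}
\subseteq\Mla{0}{g}{n}=\Mbar{g}{n},\\
\Mrt{g}{n}=\Mch{2g-1}{g}{n}\subseteq\cdots\subseteq\Mch{3}{g}{n}
\subseteq\Mch{1}{g}{n}=\Mla{1}{g}{n},
\end{gather*}
where the first property always holds and the second can fail. We
reprove their results in the following form.

\begin{proposition}\label{prop:socle}
Let $1\leq i\leq g$. The socle property holds
\begin{enumerate}
\item for $\Mla{i}{g}{n}$, with $D=3g-3+n-i$;
\item for $\Mch{2i-1}{g}{n}$, with $D=3g-2+n-2i$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:duality}
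Let $1\leq i\leq g-1$ and $(g,n)\neq(2,0)$. Then the map
\begin{equation}\label{eq:phi}
\phi\colon R^g(\Mla{i}{g}{n})\to
\hom\left(R^{2g-3+n-i}(\Mla{i}{g}{n}),R^{3g-3+n-i}(\Mla{i}{g}{n})\right)
\end{equation}
induced by multiplication is not injective. In particular the pairing
in degree $g$ is not perfect.
\end{proposition}

The same computation bounds the kernel from below.

\begin{corollary}\label{cor:dimension}
Under these hypotheses,
$\dim\ker\phi\geq\lfloor(2g-2+n-i)/2\rfloor$. This tends to infinity
with $g+n$, uniformly in $i$.
\end{corollary}

Proposition~\ref{prop:socle} is \cite[Proposition~1]{CY}. For $i=1$,
Proposition~\ref{prop:duality} and the growth of the kernel are
\cite[Proposition~2 and Corollary~5]{CY}. For $i\geq2$,
Proposition~\ref{prop:duality} strengthens \cite[Proposition~3 and
Corollary~4]{CY}. Those statements require $n\gg0$, and for $i\geq3$
they give the conclusion only if the sequence
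\begin{equation}\label{eq:restrict}
R^{i-1}(\Mbar{g}{n}\setminus\Mla{i}{g}{n})\to R^g(\Mbar{g}{n})\to
R^g(\Mla{i}{g}{n})\to0
\end{equation}
is exact.

We know of no other treatment of the intermediate spaces, but much is
known at the ends of the chains. There the socle property is due to
Looijenga \cite{Lo}, Faber \cite{Fa}, Graber--Vakil \cite{GV01,GV05} and
Faber--Pandharipande \cite{FP05}. For $g\geq2$, duality fails on
$\Mbar{g}{n}$ when $2g+n\geq24$ and on $\Mct{g}{n}$ when $2g+n\geq12$,
by work of Petersen--Tommasi \cite{PT}, Petersen \cite{Pe}, Canning
\cite{Ca} and Canning--Larson--Schmitt \cite{CLS}. A recent preprint of
Pixton \cite{Pi} shows that it fails on $\mathcal M_{25}$.

\begin{remark}
The elements of $\ker\phi$ used below are differences of two strata, of
the kind discovered in \cite{CY}. The difficulty is to show that they
are nonzero on $\Mla{i}{g}{n}$. In \cite{CY} this takes a case analysis
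of $\kappa$ integrals for $i=1$. For $i\geq2$ it takes an inductive
construction of dual bases and an asymptotic count of generators for the
first term of \eqref{eq:restrict}. Our contribution is to replace both
arguments by the two-term integral \eqref{eq:number}. Detecting a class
by pulling it back to the boundary is a standard technique, used for
instance in \cite{GP}. The point here is that a fixed elliptic tail
allows one to test against $\lambda_{i-1}$ in place of $\lambda_i$.
\end{remark}

\begin{remark}
For Proposition~\ref{prop:socle} we keep the strategy of
\cite{CY,FP05,GV05} and only shorten the combinatorics. Like \cite{CY},
we quote a form of Theorem~$\star$ and the theorem of Looijenga and
Faber on smooth curves. Proposition~\ref{prop:duality} needs the former
only in genus at most one, and does not need the latter
(Remark~\ref{rem:low}).
\end{remark}

Section~\ref{sec:background} fixes notation and states the results we
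quote. Section~\ref{sec:socle} proves Proposition~\ref{prop:socle}, and
Section~\ref{sec:failure} proves Proposition~\ref{prop:duality} and
Corollary~\ref{cor:dimension}.

\section{Background}\label{sec:background}

We work with moduli stacks over $\mathbb C$, assume $2g-2+n>0$, and take
Chow groups with rational coefficients. A vertex $v$ of a stable graph
$\Gamma$ has a genus $g_v$ and a valence $n_v$, which counts legs and
half-edges. The gluing map is
\[
\iota_\Gamma\colon\MG{\Gamma}=\prod_v\Mbar{g_v}{n_v}\to\Mbar{g}{n}.
\]
A \emph{decorated stratum} is a class
$\iota_{\Gamma\ast}\prod_v\alpha_v$, where $\alpha_v$ is a monomial in
the $\psi$ and $\kappa$ classes of $\Mbar{g_v}{n_v}$. These classes span
$R^\ast(\Mbar{g}{n})$ \cite[Proposition~11]{GP}. The tautological ring
of an open substack is the image of $R^\ast(\Mbar{g}{n})$ under
restriction.

Strata are intersected by the following rule \cite[Appendix~A]{GP}. The
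fibre product of $\iota_A$ and $\iota_\Gamma$ is a disjoint union of
spaces $\MG{\Delta}$. It is indexed by the isomorphism classes of stable
graphs $\Delta$ equipped with contractions onto $A$ and onto $\Gamma$,
such that no edge is contracted by both. If $p_\Delta$ and $q_\Delta$
are the projections to $\MG{A}$ and $\MG{\Gamma}$, then
\begin{equation}\label{eq:excess}
\iota_A^\ast\iota_{\Gamma\ast}\beta=\sum_\Delta p_{\Delta\ast}
\Big(q_\Delta^\ast\beta\cdot\prod_{\{h,h'\}}(-\psi_h-\psi_{h'})\Big),
\end{equation}
where the product runs over the edges common to $A$ and $\Gamma$.

Let $\Ee$ be the Hodge bundle, $\lambda_k=c_k(\Ee)$ and
$\ch_k=\ch_k(\Ee)$. The bundle $\iota_\Gamma^\ast\Ee$ is an extension of
a trivial bundle by the sum of the Hodge bundles $\Ee_v$ of the
vertices. Hence
\begin{equation}\label{eq:split}
\iota_\Gamma^\ast c(\Ee)=\prod_vc(\Ee_v),\qquad
\iota_\Gamma^\ast\ch_k=\sum_v\ch_k(\Ee_v)\quad(k>0).
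\end{equation}
In genus one, $\lambda_1$ is pulled back from $\Mbar{1}{1}$, where it
has degree $1/24$. So $\lambda_1^2=0$ in genus one, and the string
equation gives
\begin{equation}\label{eq:integrals}
\int_{\Mbar{0}{r+1}}\psi_1^{r-2}=1\quad(r\geq2),\qquad
\int_{\Mbar{1}{r}}\lambda_1\psi_1^{r-1}=\frac1{24}\quad(r\geq1).
\end{equation}

\begin{definition}[\cite{CY}]\label{def:spaces}
A stable curve with dual graph $\Gamma$ belongs to $\Mla{i}{g}{n}$ if
$\sum_vg_v\geq i$, and to $\Mch{2i-1}{g}{n}$ if $\max_vg_v\geq i$.
\end{definition}

Neither quantity increases under specialization. Thus both loci are
open, and each is disjoint from the image of $\iota_\Gamma$ when
$\Gamma$ violates its defining inequality. We include the proof of the
following observation from \cite[\S1]{CY}.

\begin{lemma}\label{le:vanish}
Let $\alpha\in A^\ast(\Mbar{g}{n})$. If $\alpha$ restricts to zero on
$\Mla{i}{g}{n}$, where $i\geq0$, then $\lambda_i\alpha=0$. If it
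restricts to zero on $\Mch{2i-1}{g}{n}$, where $i\geq1$, then
$\ch_{2i-1}\alpha=0$.
\end{lemma}

\begin{proof}
By excision, and because finite surjections induce surjections on
rational Chow groups, $\alpha$ is a sum of classes
$\iota_{\Gamma\ast}\beta$ with $\Gamma$ violating the relevant
inequality. If $\sum g_v<i$, then $\iota_\Gamma^\ast\lambda_i=0$ by
\eqref{eq:split}. If all $g_v<i$, then
$\iota_\Gamma^\ast\ch_{2i-1}=0$, because Mumford's relation
$c(\Ee)c(\Ee^\vee)=1$ implies $\ch_k(\Ee_v)=0$ for $k>2g_v$ (see
\cite[proof of Theorem~2]{Fa}). Now apply the projection formula.
\end{proof}

Two theorems enter the socle statement. The first is Theorem~$\star$ of
Graber and Vakil \cite{GV05}, which we take in the sharper form due to
Faber and Pandharipande \cite[Proposition~2]{FP05}, with tautological
boundary terms. See \cite{CGJZ} for another approach.

\begin{startheorem}
On $\Mbar{g}{n}$, a monomial in $\psi$ and $\kappa$ classes of degree at
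least $g+\delta_{0,g}-\delta_{0,n}$ is a linear combination of decorated
strata whose graphs have at least one edge.
\end{startheorem}

\begin{lftheorem}[Looijenga \cite{Lo}, Faber {\cite[Theorem~2 and (1)]{Fa}}]
Let $h\geq1$ and $r\in\{0,1\}$, with $(h,r)\neq(1,0)$. Then
$\dim R^{h-2+r}(\M{h}{r})\leq1$. Moreover
$\int_{\Mbar{h}{r}}\omega\ch_{2h-1}\neq0$, where $\omega=\kappa_{h-2}$
if $r=0$ and $\omega=\psi_1^{h-1}$ if $r=1$.
\end{lftheorem}

\section{Socle}\label{sec:socle}

It is convenient to count dimensions instead of codimensions.
Proposition~\ref{prop:socle} then says that the lowest dimension of a
nonzero tautological class is $i$ in part (a) and $2i-1$ in part (b),
and that such a class is unique up to scalar. Both parts come from one
inequality.

Call a decorated stratum \emph{reduced} if
$\deg\alpha_v<g_v+\delta_{0,g_v}-\delta_{0,n_v}$ for all $v$. Reduced
strata span $R^\ast(\Mbar{g}{n})$: applying Theorem~$\star$ at an
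offending vertex increases the number of edges, which is bounded.

The dimension $d$ of a reduced stratum is the sum of the numbers
$d_v=3g_v-3+n_v-\deg\alpha_v$. If $g_v=0$, then $\alpha_v=1$ and
$d_v=n_v-3\geq0$. If $g_v>0$, then $d_v\geq2g_v-2+\max(n_v,1)$.
Therefore
\begin{equation}\label{eq:bound}
d\geq\sum_{g_v>0}(2g_v-1).
\end{equation}
Call the stratum \emph{extremal} if equality holds. This means that the
rational vertices are trivalent, and that all other vertices have
$n_v\leq1$ and $\deg\alpha_v=g_v-2+n_v$. The next lemma adapts the
argument of \cite{GV01} for zero-dimensional strata.

\begin{lemma}\label{le:extremal}
For fixed $(g,n)$, the class of an extremal stratum depends only on the
list of triples $(g_v,n_v,\alpha_v)$ with $g_v>0$.
\end{lemma}

\begin{proof}
Since $\sum_v(2g_v-2+n_v)=2g-2+n$, the list determines the number of
rational vertices. If there are none, the graph is a single vertex or
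two vertices joined by an edge, and the list determines it.

Otherwise the $s$ vertices of positive genus are leaves, and the
rational vertices form a connected graph with first Betti number
$h=g-\sum g_v$. Cutting $h$ suitable edges turns that graph into a
trivalent tree, that is, a point $P\in\Mbar{0}{n+s+2h}$. Our class is
the push-forward of $[P]\times\prod\alpha_v$ along a gluing map
\[
\Mbar{0}{n+s+2h}\times\prod_{g_v>0}\Mbar{g_v}{1}\to\Mbar{g}{n}
\]
that depends only on the list. The first factor is a smooth projective
rational variety, so $[P]$ does not depend on $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:socle}(a)]
A reduced stratum that is nonzero on $\Mla{i}{g}{n}$ has
$\sum g_v\geq i$, so $d\geq i$ by \eqref{eq:bound}. If $d=i$, it is
extremal, and its list consists of $i$ undecorated vertices of genus one
and valence one. By Lemma~\ref{le:extremal} there is at most one such
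class.

Such a stratum exists: attach $i$ vertices of genus one to a trivalent
graph with rational vertices, genus $g-i$ and $n+i$ legs. In the two
unstable cases $(g,n,i)=(1,1,1)$ and $(2,0,2)$, use the genus one
vertices alone. By \eqref{eq:split}, the integral of $\lambda_i$ over
this stratum is $24^{-i}$. By Lemma~\ref{le:vanish}, it is nonzero on
$\Mla{i}{g}{n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:socle}(b)]
A reduced stratum that is nonzero on $\Mch{2i-1}{g}{n}$ has some
$g_v\geq i$, so $d\geq2i-1$. If $d=2i-1$, it is extremal, and its list
is a single triple $(i,r,\alpha)$ with $\deg\alpha=i-2+r$. Here $r=0$ if
$(g,n)=(i,0)$, and $r=1$ otherwise.

Fix one graph $\Gamma$ of this shape. It is a single vertex if $g=i$ and
$n\leq1$; otherwise it is a genus $i$ leaf attached to a trivalent graph
of genus $g-i$ with $n+1$ legs. By Lemma~\ref{le:extremal}, the classes
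$\iota_{\Gamma\ast}\alpha$ span $R^{3g-2+n-2i}(\Mch{2i-1}{g}{n})$. As
$r\leq1$, the preimage of $\Mch{2i-1}{g}{n}$ in
$\MG{\Gamma}=\Mbar{i}{r}$ is $\M{i}{r}$. Our group is therefore a
quotient of $R^{i-2+r}(\M{i}{r})$, which has dimension at most one. It
is nonzero by Lemma~\ref{le:vanish}, because
$\int\ch_{2i-1}\cdot\,\iota_{\Gamma\ast}\omega\neq0$.
\end{proof}

\begin{remark}\label{rem:eval}
By Lemma~\ref{le:vanish} and the proof of (a), lifting a class to
$\Mbar{g}{n}$ and integrating it against $\lambda_i$ gives an
isomorphism $R^{3g-3+n-i}(\Mla{i}{g}{n})\to\Qq$. Hence every
$\sigma\in R^g(\Mbar{g}{n})$ with $\lambda_i\sigma=0$ restricts to an
element of $\ker\phi$.
\end{remark}

\section{Failure of Poincar\'e duality for $\Mla{i}{g}{n}$}
\label{sec:failure}

Fix $1\leq i\leq g-1$ and $(g,n)\neq(2,0)$, and put
\[
m=2g-2+n-i\geq g-1+n\geq2.
\]

We use one identity twice. Suppose that a stable graph $\Delta$ has $s$
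vertices of genus one and none of higher genus. Let $x_v$ be the class
$\lambda_1$ of the genus one vertex $v$. By \eqref{eq:split},
$\iota_\Delta^\ast\lambda_{s-1}$ is the elementary symmetric polynomial
of degree $s-1$ in these $s$ classes. Since $x_v^2=0$,
\begin{equation}\label{eq:key}
x_v\cdot\iota_\Delta^\ast\lambda_{s-1}=\prod_{g_w=1}x_w,
\qquad\text{independently of }v.
\end{equation}

Now let $\Gamma$ be a stable graph of genus $g$ with $n$ legs and with
vertices $v_0,\dots,v_i$, all of genus one. Write $n_k$ and $x_k$ for
the valence and the class $\lambda_1$ of $v_k$. The graph has $g-1$
edges, so
\[
\sigma_\Gamma=\iota_{\Gamma\ast}(x_1-x_0)
\]
lies in $R^g(\Mbar{g}{n})$. By \eqref{eq:key},
$\lambda_i\sigma_\Gamma=0$. By Remark~\ref{rem:eval}, $\sigma_\Gamma$
restricts to an element of $\ker\phi$.

To detect this element, fix a smooth elliptic curve $E$ and let
\[
j\colon\Mbar{g-1}{n+1}\to\Mbar{g}{n}
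\]
attach $E$ at the last marking. Write $\psi=\psi_{n+1}$. The map $j$
sends $\Mla{i-1}{g-1}{n+1}$ into $\Mla{i}{g}{n}$, so
Lemma~\ref{le:vanish} in genus $g-1$ gives
\begin{equation}\label{eq:test}
\alpha|_{\Mla{i}{g}{n}}=0\quad\Longrightarrow\quad
\lambda_{i-1}\,j^\ast\alpha=0.
\end{equation}

For $0\leq k\leq i$, define a stable graph $\Gamma_k$ of genus $g-1$
with $n+1$ legs, and a class $\epsilon_k$, as follows.
\begin{itemize}
\item If $n_k\geq2$, lower the genus of $v_k$ to zero and attach the leg
$n+1$ to it. Set $\epsilon_k=1$.
\item If $n_k=1$, delete $v_k$ and turn its edge into the leg $n+1$. Set
$\epsilon_k=-\psi$.
\end{itemize}
Put $\tau_k=\iota_{\Gamma_k\ast}\big(\epsilon_k\prod_{l\neq k}x_l\big)$.

\begin{lemma}\label{le:pullback}
$\lambda_{i-1}\,j^\ast\sigma_\Gamma=\tau_0-\tau_1$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:excess} with
$\MG{A}=\Mbar{g-1}{n+1}\times\Mbar{1}{1}$, and restrict to the fibre
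over $[E]\in\Mbar{1}{1}$. A point of the fibre product above $[E]$ is a
curve glued along $\Gamma$ from stable genus one curves $C_0,\dots,C_i$,
together with a distinguished tail $E$. Being smooth and irreducible,
this tail is a component of exactly one $C_k$.

If $n_k=1$, then $C_k=E$, and the node on $E$ is an edge of both $A$ and
$\Gamma$. The excess factor is $-\psi$, since the cotangent line on the
side of $E$ is constant. If $n_k\geq2$, then $C_k\neq E$, since $E$ has
only one special point. So $C_k$ consists of $E$ and a stable
$(n_k+1)$-pointed curve of genus zero, and there is no common edge.

Thus exactly one term of \eqref{eq:excess} contributes for each $k$. It
has $\MG{\Delta}=\MG{\Gamma_k}\times\Mbar{1}{1}$ and
$p_\Delta=\iota_{\Gamma_k}\times\mathrm{id}$. Over $[E]$, its excess
factor is $\epsilon_k$ and the class $x_k$ vanishes. Hence
\[
j^\ast\iota_{\Gamma\ast}x_l=\sum_{k\neq l}
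\iota_{\Gamma_k\ast}(\epsilon_kx_l).
\]
Each $\Gamma_k$ has $i$ vertices of genus one, so \eqref{eq:key} gives
$\lambda_{i-1}\,j^\ast\iota_{\Gamma\ast}x_l=\sum_{k\neq l}\tau_k$.
Subtract the case $l=0$ from the case $l=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:duality}]
Let $\Gamma$ be the star in which $v_0$ carries all $n$ legs and $g-i-1$
loops, and is joined by one edge to each of $v_1,\dots,v_i$. Then
$n_0=m\geq2$ and $n_1=1$. So $\epsilon_0=1$, $\epsilon_1=-\psi$, and
\[
\MG{\Gamma_0}=\Mbar{0}{m+1}\times(\Mbar{1}{1})^{i},\qquad
\MG{\Gamma_1}=\Mbar{1}{m}\times(\Mbar{1}{1})^{i-1},
\]
with the marking $n+1$ on the first factor in both cases.
Lemma~\ref{le:pullback} and \eqref{eq:integrals} give
\begin{equation}\label{eq:number}
\begin{split}
\int_{\Mbar{g-1}{n+1}}\psi^{m-2}\lambda_{i-1}\,j^\ast\sigma_\Gamma
&=\frac1{24^{i}}\int_{\Mbar{0}{m+1}}\psi^{m-2}
+\frac1{24^{i-1}}\int_{\Mbar{1}{m}}\lambda_1\psi^{m-1}\\
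&=\frac2{24^{i}}.
\end{split}
\end{equation}
By \eqref{eq:test}, the restriction of $\sigma_\Gamma$ to
$\Mla{i}{g}{n}$ is a nonzero element of $\ker\phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dimension}]
For $1\leq b\leq m/2$, modify the star by moving $b-1$ legs or
half-edges from $v_0$ to $v_1$, leaving the edge $v_0v_1$ in place. The
new graph is connected, with $n_1=b$ and $n_0=m+1-b>m/2$. Let $\sigma_b$
be its class. Set $\theta_1=\psi^{m-2}$, and
$\theta_c=\psi^{c-2}\kappa_{m-c}$ for $2\leq c\leq m/2$.

For $b\geq2$ and $k\in\{0,1\}$ we have
\[
\MG{\Gamma_k}=\Mbar{0}{n_k+1}\times\Mbar{1}{m+1-n_k}\times
(\Mbar{1}{1})^{i-1}.
\]
For $\int\theta_c\tau_k$ to be nonzero, $\theta_c$ must supply degree
$m-n_k>0$ on the second factor. The class $\psi$ lives on the first
factor, and a $\kappa$ class restricts to the sum of the $\kappa$
classes of the factors. This forces $c=n_k$, hence $k=1$ and $c=b$.
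Since
$\int_{\Mbar{1}{r}}\lambda_1\kappa_{r-1}
=\int_{\Mbar{1}{r+1}}\lambda_1\psi_{r+1}^r=1/24$, we obtain
\[
\int\theta_c\,\lambda_{i-1}\,j^\ast\sigma_b=-24^{-i}\,\delta_{b,c}
\qquad(b\geq2,\ c\geq1).
\]
Together with \eqref{eq:number}, which is the entry $b=c=1$, this shows
that the matrix of these integrals is triangular with nonzero diagonal.
By \eqref{eq:test}, the $\lfloor m/2\rfloor$ classes $\sigma_b$ restrict
to linearly independent elements of $\ker\phi$.
\end{proof}

\begin{remark}\label{rem:low}
By \eqref{eq:excess}, the product of $\sigma_\Gamma$ with a tautological
class is a combination of decorated strata whose vertices all have genus
at most one. To see that $\sigma_\Gamma$ pairs to zero, it suffices to
apply the proof of Proposition~\ref{prop:socle}(a) to such strata. This
section therefore uses Theorem~$\star$ only in genus zero and one, where
it amounts to the classical boundary expressions for $\psi$ and $\kappa$
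classes.
\end{remark}

For the second chain, Proposition~\ref{prop:duality} covers only
$\Mch{1}{g}{n}=\Mla{1}{g}{n}$, as does \cite{CY}. The classes
$\sigma_\Gamma$ are supported away from its other members.

\begin{question}
For which $g$, $n$ and $2\leq i\leq g-1$ does
$R^\ast(\Mch{2i-1}{g}{n})$ satisfy Poincar\'e duality?
\end{question}

\end{document}
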